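\documentclass{amsart}

\usepackage{amssymb}

\title[Small abelian subgroups and n-slenderness]{Countable Torsion-free Groups with Small Abelian Subgroups are Noncommutatively Slender}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}

\newcommand{\HEG}{\mathbf{HEG}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{abstract}
We show that a countable torsion-free group is noncommutatively slender as soon as none of its abelian subgroups maps onto $\Q$. This covers all torsion-free CAT(0) groups, and it shows that a countable group of cohomological dimension at most two is noncommutatively slender exactly when it does not contain $\Q$. We also characterize, by their subgroups, the noncommutatively slender groups of cardinality less than the continuum. Finally, we prove that every homomorphism from a completely metrizable group onto a countably infinite simple group has open kernel.
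\end{abstract}

\maketitle

\begin{section}{Introduction}

A group in which infinite products can be formed has few homomorphisms to a group in which they cannot. Every homomorphism $\prod_{\omega}\Z \rightarrow \Z$, for instance, depends on finitely many coordinates, and the abelian groups which can replace the target in this statement are called slender. S\k{a}siada showed that a countable abelian group is slender exactly when it is torsion-free and does not contain $\Q$ \cite{Sa}. The nonabelian theory begins with Higman's work on free groups \cite{H}. Following Eda \cite{E}, a group is noncommutatively slender (n-slender) if every homomorphism to it from the fundamental group of the Hawaiian Earring factors through one of the standard retractions onto a free group of finite rank. Following Conner and Corson \cite{CC}, a group is cm-slender if every homomorphism to it from a completely metrizable group has open kernel. Both properties rule out torsion and subgroups isomorphic to $\Q$.

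Corson proved that torsion-free word hyperbolic groups are n-slender, in response to Eda's question about finitely presented groups \cite{C1}. Both kinds of slenderness are now known for groups with a limiting sequence pair, such as Thompson's group $F$ \cite{CC}, for torsion-free one-relator groups \cite{C2}, and for countable torsion-free residually finite groups \cite{CCK}. Homomorphisms to acylindrically hyperbolic groups are analyzed in \cite{BC}. Each of these results uses some additional structure: control over roots, a supply of finite quotients, or an action on a hyperbolic space. For homomorphisms from locally compact groups, Corson and Varghese gave a classification which involves only abelian subgroups \cite{CV}. They point out that a characterization by subgroups is missing for n-slender and cm-slender groups.

Our main result is that for countable groups a condition on the abelian subgroups suffices here as well.

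\begin{theorem}\label{main}
Let $G$ be a countable torsion-free group. If no abelian subgroup of $G$ maps onto $\Q$, then $G$ is n-slender and cm-slender.
\end{theorem}

\begin{corollary}\label{classes}
Let $G$ be a countable torsion-free group.
\begin{enumerate}
\item If all abelian subgroups of $G$ are finitely generated, then $G$ is n-slender and cm-slender. In particular this holds if $G$ is word hyperbolic or CAT(0).
\item Suppose that $G$ has cohomological dimension at most two, or that $G$ does not contain $\Z^2$. Then $G$ is n-slender if and only if it is cm-slender, if and only if it does not contain $\Q$.
\end{enumerate}
\end{corollary}

Countability cannot be dropped, since the Hawaiian Earring group satisfies the other hypotheses of Theorem \ref{main}. The best possible statement would have ``is isomorphic to $\Q$'' in place of ``maps onto $\Q$'', and would extend S\k{a}siada's theorem to all countable groups. We neither prove nor disprove that statement.

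In Section 2 we introduce polynomially complete groups, in which certain infinite systems of equations are always solvable. We show that they are the only obstruction to n-slenderness in a small group.

\begin{theorem}\label{char}
A group of cardinality less than $2^{\aleph_0}$ is n-slender if and only if it has no nontrivial polynomially complete subgroup. Every n-slender group of such cardinality is cm-slender.
\end{theorem}

Section 3 contains the proof of Theorem \ref{main}. The classical argument builds a single infinite word which can have no image. We instead use infinite systems with a parameter to define a \emph{function} from the group to itself, which moves every element further along a fixed enumeration. Completeness then yields an infinite backward orbit, and this is impossible.

In Section 4 a related construction gives a theorem with no hypothesis on torsion or on abelian subgroups.

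\begin{theorem}\label{chief}
Let $K$ be a countable polynomially complete group. Then every nonabelian chief factor of $K$ is finite. If $K$ is finitely generated then $K$ is finite.
\end{theorem}

\begin{corollary}\label{quotients}
Let $\mathcal{G}$ be a completely metrizable group.
\begin{enumerate}
\item Every homomorphism from $\mathcal{G}$ onto a countably infinite simple group has open kernel.
\item Every finitely generated quotient of $\mathcal{G}$ by a dense normal subgroup is finite.
\end{enumerate}
\end{corollary}

Part (2) is an analogue of the theorem of Nikolov and Segal that finitely generated abstract quotients of compact groups are finite \cite{NS2}, and its proof uses their work \cite{NS1}. In Section 5 we describe what remains of the general question. Section 6 gives groups to which Theorem \ref{main} applies and the criteria of \cite{C1}, \cite{CC} and \cite{CCK} do not.

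\end{section}

\begin{section}{Noncommutatively Slender Groups}

We recall the Hawaiian Earring group, define polynomial completeness and prove Theorem \ref{char}. We then set up the systems of equations used in the later sections.

A \textbf{word} is a function from a countable totally ordered set to the alphabet $\{a_n^{\pm 1}\}_{n\in\omega}$ which takes each value finitely often. Deleting all letters of index greater than $N$ sends a word to an element of the free group $\HEG_N$ on $a_0,\ldots,a_N$. Two words are identified if they have the same image in every $\HEG_N$. The classes form a group $\HEG$ under concatenation, and this is the fundamental group of the Hawaiian Earring. Deletion gives retractions $p_N:\HEG\rightarrow \HEG_N$ whose kernels have trivial intersection. Let $\HEG^N$ be the subgroup represented by words in the letters of index greater than $N$. Then $\HEG=\HEG_N\ast\HEG^N$ (see \cite{E}, \cite{C1}). A group $G$ is \textbf{n-slender} if every homomorphism $\HEG\rightarrow G$ is trivial on some $\HEG^N$.

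A map $K^r\rightarrow K^s$ is \textbf{polynomial} if each of its coordinates is given by a finite group word in the $r$ variables and in constants from the group $K$.

\begin{definition}
A group $K$ is \textbf{polynomially complete} if for every sequence of polynomial maps $P_n:K^{r_{n+1}}\rightarrow K^{r_n}$ there are tuples $x_n\in K^{r_n}$ with $x_n=P_n(x_{n+1})$ for all $n\in\omega$.
\end{definition}

This is a several-variable form of the Higman completeness of Herfort and Hojka \cite{HH}. By lifting constants, one sees that it passes to quotients.

Suppose that $|G|<2^{\aleph_0}$. For a homomorphism $\phi:\HEG\rightarrow G$, the subgroups $\phi(\HEG^n)$ are all equal from some index $N$ on \cite[Theorem 4.4]{CaC}. For a homomorphism $\phi$ from a completely metrizable group to $G$, there is an identity neighborhood $V$ such that $\phi(V)$ is a subgroup and $\phi(V')=\phi(V)$ for every identity neighborhood $V'\subseteq V$ \cite[Proposition 3.5]{CC}. In either case we call this subgroup of $G$ the \textbf{eventual image} of $\phi$. The next proof is Higman's substitution argument.

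\begin{lemma}\label{eventual}
The eventual image $K$ is polynomially complete.
\end{lemma}

\begin{proof}
Let $P_n$ be polynomial maps over $K$. We lift their constants through $\phi$ to obtain polynomial maps $\tilde P_n$ over the domain of $\phi$. It suffices to find tuples $U_n$, with coordinates in $\phi^{-1}(K)$, such that $U_n=\tilde P_n(U_{n+1})$.

If the domain is $\HEG$, lift the constants of $P_m$ to words in the letters of index greater than $N+m$. Fix $n$. For $m>n$, write out a coordinate of $\tilde P_n\circ\cdots\circ\tilde P_{m-1}$ without any cancellation, and delete the variables. The word obtained for $m$ sits inside the word obtained for $m+1$. The union is again a word, because a given letter occurs in the constants of only finitely many $\tilde P_m$. These unions are the coordinates of the required $U_n$, and they lie in $\HEG^N$.

If the domain has a compatible complete metric, let $V$ contain the closed ball of radius $\delta>0$ about $1$. Put $U_{n,m}=\tilde P_n\circ\cdots\circ\tilde P_{m-1}(1)$ for $n<m$, and $U_{m,m}=1$. Recursively lift the constants of $P_m$ so close to $1$ that, for all $n\leq m$, each coordinate of $U_{n,m+1}$ is within $2^{-m-1}\delta$ of that of $U_{n,m}$. The limits $U_n=\lim_m U_{n,m}$ have coordinates in $V$, and they satisfy the equations by continuity.
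\end{proof}

For the converse we must construct homomorphisms on $\HEG$. Call a subgroup $H\leq\HEG$ \textbf{split} if for every $N$ it is generated by $\HEG_N$ and $H\cap\HEG^N$.

\begin{lemma}\label{split}
If $H$ is split and $X\subseteq\HEG$ is finite, then $\langle H,X\rangle=H\ast F$ for some free subgroup $F$ of finite rank.
\end{lemma}

\begin{proof}
Let $A\leq\HEG$ be finitely generated. The groups $p_N(A)$ are free of bounded rank, and each is a quotient of the next. Free groups of finite rank are Hopfian, so these quotient maps are eventually isomorphisms. Hence some $p_N$ is injective on $A$, and $A$ is free. For this $N$ we have $H=\HEG_N\ast(H\cap\HEG^N)$, so that
$$\HEG=H\ast_{H\cap\HEG^N}\HEG^N.$$
All conjugates of $\HEG^N$ lie in $\ker(p_N)$. Therefore $A$ acts on the Bass--Serre tree of this amalgam with trivial edge stabilizers, and the vertex stabilizer $A\cap H$ is a free factor of $A$.

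For finite $Y\subseteq H$ we may thus write $A_Y=\langle X,Y\rangle=(A_Y\cap H)\ast F_Y$. Choose $Y$ so that $F_Y$ has least possible rank. The natural map $H\ast F_Y\rightarrow\langle H,X\rangle$ is onto. Any element of its kernel lies in $(A_{Y'}\cap H)\ast F_Y$ for some finite $Y'\supseteq Y$. This free group maps onto $A_{Y'}=(A_{Y'}\cap H)\ast F_{Y'}$, whose rank is at least as large. By the Hopf property the element is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
If $G$ has no nontrivial polynomially complete subgroup, then every eventual image in $G$ is trivial by Lemma \ref{eventual}. So $G$ is n-slender and cm-slender.

Suppose now that $K\leq G$ is nontrivial and polynomially complete. The subgroup $\bigcup_N\HEG_N$ is split and is free on the $a_n$. Map it to $K$ by sending every $a_n$ to a nontrivial element. An extension of this map to $\HEG$ will show that $G$ is not n-slender.

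The union of a chain of split subgroups is split, so Zorn's lemma gives a maximal extension $\phi:H\rightarrow K$ with $H$ split. Let $x\in\HEG$. Let $X$ be the smallest set which contains $x$ and contains the syllables of each of its elements with respect to each decomposition $\HEG_N\ast\HEG^N$. Then $X=\{x_0,x_1,\ldots\}$ is countable and $\langle H,X\rangle$ is split.

By Lemma \ref{split}, $L_n=\langle H,x_0,\ldots,x_n\rangle$ is the free product of $H$ and a free group of some finite rank $r_n$. The extensions of $\phi$ to $L_n$ therefore correspond to the points of $K^{r_n}$. Restriction from $L_{n+1}$ to $L_n$ is a polynomial map $K^{r_{n+1}}\rightarrow K^{r_n}$. By completeness there is a compatible sequence of extensions, so $\phi$ extends to $\langle H,X\rangle$. Maximality gives $x\in H$, and thus $H=\HEG$.
\end{proof}

A \textbf{triangular system} over $K$ consists of countably many variables, some of which have one equation $x=w_x$. Here $w_x$ is a finite word in variables and constants, and the relation ``$y$ occurs in $w_x$'' is required to have no cycles. The variables without an equation are the \textbf{inputs}.

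\begin{lemma}\label{triangular}
A triangular system over a polynomially complete group $K$ has a solution for every choice of values of the inputs.
\end{lemma}

\begin{proof}
Replace the inputs by their values and enumerate the equations. Let $E_m$ be the set of the first $m$ equations. Say that $r_m$ of the variables occurring in $E_m$ have no equation in $E_m$. As there are no cycles, substitution expresses all the other variables of $E_m$ as polynomials in these, and identifies the solutions of $E_m$ with $K^{r_m}$. Restricting a solution of $E_{m+1}$ to $E_m$ is then a polynomial map. Completeness gives a compatible sequence of solutions.
\end{proof}

Let $K$ be polynomially complete. A function $f:K^r\rightarrow K$ is \textbf{definable} if there is a triangular system with inputs $x_1,\ldots,x_r$ and a variable $y$ such that $y=f(x_1,\ldots,x_r)$ in \emph{every} solution. Polynomials are definable.

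Definable functions may be used on the right-hand sides of a triangular system. Indeed, each occurrence can be replaced by a fresh copy of a defining system, and this creates no cycles. So compositions of definable functions are definable, and Lemma \ref{triangular} has the following consequence.

\begin{lemma}\label{thread}
If $K$ is polynomially complete and the functions $F_n:K\rightarrow K$ are definable, then there are $x_n\in K$ with $x_n=F_n(x_{n+1})$ for all $n$. In particular $x_0$ is a value of every composition $F_0\circ\cdots\circ F_n$.
\end{lemma}

\end{section}

\begin{section}{Torsion-free Groups}

In this section $K$ is a nontrivial countable torsion-free polynomially complete group. We show that some abelian subgroup of $K$ maps onto $\Q$. Together with Theorem \ref{char} this proves Theorem \ref{main}.

Put $k_m=(m+2)!$. If elements $z_m$ of a group satisfy $z_m=z_{m+1}^{k_m}$ for all $m\geq m_0$, then they generate a homomorphic image of $\Q$. In a torsion-free group not containing $\Q$ they are therefore all trivial.

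The first of our two cases is an adaptation of the counting argument familiar from slender abelian groups.

\begin{proposition}\label{abeliannormal}
If $K$ has a nontrivial abelian normal subgroup $A$, then some abelian subgroup of $K$ maps onto $\Q$.
\end{proposition}

\begin{proof}
Suppose not. Then $A$ has finite rank, so each $A/nA$ is finite. Also $\bigcap_n nA$ is divisible, and hence trivial.

Let $\kappa_m=k_0\cdots k_{m-1}$. For a prime $p$, the map sending $e\in\{0,1\}^{\omega}$ to the $p$-adic integer $\sum_m e_m\kappa_m$ is finite-to-one, because $p$ divides $k_m$ for $m\geq p$. We may therefore fix $e$ so that this sum is irrational for every prime $p$. Take $a\in A-\{1\}$ and a solution in $K$ of
$$x_m=a^{e_m}x_{m+1}^{k_m}\qquad(m\in\omega).$$
The images of the $x_m$ in $K/A$ generate a divisible group, which must act trivially on each finite group $A/nA$. Hence $[a,x_m]\in\bigcap_n nA$ is trivial. The subgroups $\langle a,x_m\rangle$ are thus abelian, and they increase with $m$. Let $B$ be their union.

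The group $B/\langle a\rangle$ is a homomorphic image of $\Q$. By assumption it is not isomorphic to $\Q$, so it is a torsion group and $B$ has rank one. Identify $B$ with an additive subgroup of $\Q$ so that $a=1$. Since $B\neq\Q$, there is a prime $p$ for which the $p$-adic valuation is bounded below on $B$. The equalities $x_0=\sum_{i<m}e_i\kappa_i+\kappa_mx_m$ now show that $\sum_i e_i\kappa_i$ converges $p$-adically to the rational number $x_0$. This contradicts the choice of $e$.
\end{proof}

\begin{proposition}\label{semiprime}
If $K$ has no nontrivial abelian normal subgroup, then $K$ contains $\Q$ or $\bigoplus_{\omega}\Z$.
\end{proposition}

We assume for contradiction that $K$ has no nontrivial abelian normal subgroup and contains neither of these groups. The proof will follow two lemmas.

Commuting normal subgroups of $K$ intersect trivially, because their intersection is abelian. Suppose that every nontrivial normal subgroup of $K$ contained two commuting nontrivial normal subgroups of $K$. By repeatedly splitting the second of the two we would obtain an infinite direct sum of nontrivial subgroups, and hence a copy of $\bigoplus_{\omega}\Z$. So we can fix a nontrivial normal subgroup $N$ such that no two members, equal or not, of
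$$\N=\{M\trianglelefteq K: 1\neq M\leq N\}$$
commute. Let $C$ be the centralizer of $N$ in $K$. Then $C$ is normal and $N\cap C=1$, so distinct elements of $N$ lie in distinct cosets of $C$. It also follows that a polynomial with all its values in $N$ is constant on each coset of $C$.

Call a nonempty family $\F$ of nontrivial subgroups of $N$ \textbf{interpolating} if the intersection of any two members contains a member, and the following holds.
\begin{itemize}
\item[$(\ast)$] Let $H\in\F$, let $V\subseteq K$ be finite, and let $v\in K-VC$. Then there is $H'\in\F$ such that every element of $H'$ equals $T(v)$ for some polynomial $T:K\rightarrow K$ which has all its values in $H$ and is trivial on $V$.
\end{itemize}
For a polynomial $S:K\rightarrow K$ and a subgroup $H\leq N$, put
$$S_*H=\langle S(1)^{-1}S(h):h\in H\rangle.$$
This is a subgroup of $N$, as $N$ is normal.

\begin{lemma}\label{interpolating}
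The family $\N$ is interpolating. If $\F$ is interpolating and the polynomial $S$ is nonconstant on every member of $\F$, then $S_*\F=\{S_*H:H\in\F\}$ is interpolating.
\end{lemma}

\begin{proof}
For $M,M'\in\N$, the intersection $M\cap M'$ contains $[M,M']\in\N$. Note also that no $M\in\N$ centralizes an element $y\notin C$. Otherwise $M$ would centralize the normal closure $L$ of $y$, and so would commute with $[L,N]\in\N$.

Fix $M\in\N$ and $v\notin VC$. Let $M_V$ be the set of values $T(v)$, where $T$ runs over the polynomials with values in $M$ which are trivial on $V$. This is a normal subgroup of $K$ contained in $M$. We show that it is nontrivial by induction on $|V|$, starting from $M_{\emptyset}=M$. Let $V=V'\cup\{u\}$. Since $u^{-1}v\notin C$, some value $T(v)\in M_{V'}$ fails to commute with $u^{-1}v$. The polynomial $x\mapsto[T(x),u^{-1}x]$ then shows that $M_V\neq1$. So $(\ast)$ holds with $H'=M_V$.

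For the second claim, the groups $S_*H$ are nontrivial and $S_*$ preserves inclusions. Given $H$, $V$ and $v$, take $H'$ as in $(\ast)$. Each generator of $S_*H'$ is the value at $v$ of a polynomial $x\mapsto S(1)^{-1}S(T(x))$, which has its values in $S_*H$ and is trivial on $V$. Products of such polynomials and their inverses give all of $S_*H'$.
\end{proof}

An \textbf{$H$-tower} is a finite composition of maps $z\mapsto tz^k$ with $t\in H$ and $k\geq1$. The identity map is the tower of length zero. Call a pair $(\F,H)$ \textbf{good} if $\F$ is interpolating, $H\in\F$, and every $H$-tower takes infinitely many values on every member of $\F$.

\begin{lemma}\label{good}
There is a good pair.
\end{lemma}

\begin{proof}
Suppose not. Consider triples $(\F,H,Z)$ in which $\F$ is interpolating, $H\in\F$, and $Z\leq K$ is a free abelian group of finite rank which centralizes $H$. One such triple is $(\N,N,1)$. From any such triple we shall produce another, in which $Z$ is replaced by a subgroup $Z\times\langle w\rangle$ with $w\neq1$. Iterating gives a copy of $\bigoplus_{\omega}\Z$ in $K$, which is a contradiction.

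If $h\in Z$ and $S$ is an $H$-tower, then $S(h^n)=S(1)h^{nk}$, where $k$ is the product of the exponents of $S$. So if every member of $\F$ met $Z$ nontrivially, the pair $(\F,H)$ would be good. After replacing $H$ by a smaller member, we may therefore assume that $H\cap Z=1$.

Since $(\F,H)$ is not good, some $H$-tower takes finitely many values on some member of $\F$. Choose one of least length. Its length is positive, so it has the form $z\mapsto tA(z)^k$, where the $H$-tower $A$ takes infinitely many values on every member of $\F$. Put $D(z)=A(z)^k$. Choose a member $H'\leq H$ for which the finite set $Y=D(H')\subseteq H$ is as small as possible. Then $D(H'')=Y$ for every member $H''\leq H'$.

Suppose that $|Y|\geq2$, and pick $y\in Y-\{D(1)\}$. The elements of $Y$ lie in distinct cosets of $C$. By Lemma \ref{interpolating} there is a polynomial $\pi$ which is trivial on $Y-\{y\}$ and has $\pi(y)=g\neq1$. The polynomial $S=\pi\circ D$ maps every member $H''\leq H'$ onto $\{1,g\}$. So $S_*\F$ is interpolating, $\langle g\rangle$ is one of its members, and all of its members contain $\langle g\rangle$. Every $\langle g\rangle$-tower is injective on $\langle g\rangle$. Hence $(S_*\F,\langle g\rangle)$ is good, contrary to assumption.

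Thus $Y=\{w\}$ for some $w\in H$. Since $A$ is nonconstant on $H'$ and $K$ is torsion-free, $w\neq1$. For $h\in H'$ we have $w=A(h)^k$, so $w$ commutes with $A(h)$. Therefore $w$ centralizes $A_*H'$. The group $Z$ centralizes both $w$ and $A_*H'$, since they lie in $H$. Moreover $\langle w\rangle\cap Z=1$. So $(A_*\F,A_*H',Z\times\langle w\rangle)$ is the required triple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{semiprime}]
Let $(\F,H)$ be a good pair. The group $K/C$ is countably infinite, since $N$ embeds in it. List its elements without repetition as $v_0C,v_1C,\ldots$, and say that the elements of $v_jC$ have \textbf{index} $j$.

We recursively choose polynomials $T_j$, with values in $H$, such that $T_j$ is trivial on $V_j=\{v_0,\ldots,v_{j-1}\}$. Suppose that $T_0,\ldots,T_{j-1}$ have been chosen. Put $t_i=T_i(v_j)$ for $i<j$, and consider the $H$-tower
$$S_j(z)=t_0\bigl(t_1(\cdots(t_{j-1}z^{k_{j-1}})^{k_{j-2}}\cdots)^{k_1}\bigr)^{k_0},$$
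where $S_0$ is the identity. Let $H'$ be given by $(\ast)$ for $H$, $V_j$ and $v_j$. The set $S_j(H')$ is an infinite subset of $N$, so there is $h_j\in H'$ such that $S_j(h_j)$ has index greater than $j$. Use $(\ast)$ to choose $T_j$ with $T_j(v_j)=h_j$.

Now consider the triangular system
$$z_m=T_m(x)\,z_{m+1}^{k_m}\qquad(m\in\omega)$$
with input $x$. Take any solution, and let $j$ be the index of $x$. Then $T_m(x)=T_m(v_j)$ for all $m$, and this element is trivial for $m>j$. Hence $z_m=z_{m+1}^{k_m}$ for all $m>j$. As $K$ does not contain $\Q$, we get $z_{j+1}=1$. It follows that $z_j=h_j$ and $z_0=S_j(h_j)$.

The system therefore defines a function $F:K\rightarrow K$ which strictly increases the index. By Lemma \ref{thread} there are $x_n\in K$ with $x_n=F(x_{n+1})$ for all $n$. Their indices form an infinite strictly decreasing sequence of natural numbers, which is impossible.
\end{proof}

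Both $\Q$ and $\bigoplus_{\omega}\Z$ map onto $\Q$, so Propositions \ref{abeliannormal} and \ref{semiprime} complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{classes}]
A finitely generated group does not map onto $\Q$. Abelian subgroups of torsion-free hyperbolic groups are cyclic, and abelian subgroups of CAT(0) groups are finitely generated \cite[II.7.6]{BH}. This gives (1).

A torsion-free abelian group of finite rank $r$ has cohomological dimension $r$ if it is finitely generated, and $r+1$ otherwise \cite[\S 8.8]{Gr}. Under either hypothesis in (2), every abelian subgroup of $G$ is therefore finitely generated or of rank one. A torsion-free group of rank one maps onto $\Q$ only if it is isomorphic to $\Q$, so Theorem \ref{main} applies when $G$ does not contain $\Q$. Conversely, a group containing $\Q$ is neither n-slender nor cm-slender (see \cite{E}, \cite{CC}).
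\end{proof}

\end{section}

\begin{section}{Chief Factors}

We now prove Theorem \ref{chief}. Let $K$ be countable and polynomially complete, with torsion allowed. Suppose that $M/L$ is a nonabelian chief factor of $K$, that is, a nonabelian minimal normal subgroup of $K/L$. After passing to the quotient of $K$ by the centralizer of $M/L$, we may assume that $M$ is a minimal normal subgroup of $K$ with trivial centralizer. Then $M=[M,M]$, and every nontrivial normal subgroup of $K$ contains $M$. Tuples will be multiplied and inverted coordinatewise.

\begin{lemma}\label{switch}
Let $y\in K-\{1\}$ and $c\in M^r$. There are a tuple $d\in M^s$ and a polynomial map $W:K\times K^s\rightarrow K^r$ such that $W(y,d)=c$ and $W(1,z)=W(t,1)=1$ for all $z$ and $t$. Moreover, given distinct $p,p'\in K$ and any $a,b\in M$, some polynomial with values in $M$ sends $p$ to $a$ and $p'$ to $b$.
\end{lemma}

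\begin{proof}
Write a coordinate of $c$ as $\prod_i[m_i,d_i]$ with $m_i,d_i\in M$. Each $m_i$ is in the normal closure of $y$, so $m_i=\pi_i(y)$ for a polynomial $\pi_i$ with $\pi_i(1)=1$. Let the corresponding coordinate of $W$ be $\prod_i[\pi_i(t),z_i]$, using separate variables $z_i$ for different coordinates.

For the last claim take $y=p^{-1}p'$ and $c=a^{-1}b$, and use $x\mapsto aW(p^{-1}x,d)$.
\end{proof}

The next lemma removes one value from a definable function. Each step of the construction repairs the points at which the unwanted value occurs, by undoing the previous step at those points. It may spoil other points, but no point is bad twice in a row. Fix $g\in M-\{1\}$.

\begin{lemma}\label{avoid}
Let $f:K\rightarrow K$ be definable, let $u\in K$, and let $a,b\in M$ satisfy $f(a)\neq u$ and $f(b)\neq u$. Then there is a definable $F:K\rightarrow K$ such that $F(g)=a$, $F(1)=b$, and $u$ is not a value of $f\circ F$.
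\end{lemma}

\begin{proof}
We construct definable functions $Q_m:K\times K^{r_m}\rightarrow K$ and tuples $c_m\in M^{r_m}$. Writing $q_m(x)=Q_m(x,c_m)$, we shall have
\begin{equation}\label{invariant}
f(q_m(x))=u\quad\Longrightarrow\quad f(Q_m(x,1))\neq u .
\end{equation}
By Lemma \ref{switch} choose $W$ and $c_0$ with $W(g,c_0)=b^{-1}a$, and put $Q_0(x,z)=bW(x,z)$. Then (\ref{invariant}) holds for $m=0$, because $Q_0(x,1)=b$.

Given $Q_m$ and $c_m$, we select an element $e_m\neq u$ by a rule stated below. By Lemma \ref{switch} choose $W_m$ and $c_{m+1}$ with $W_m(ue_m^{-1},c_{m+1})=c_m^{-1}$. Put
$$\tau_m(x)=f(q_m(x))e_m^{-1},\qquad Q_{m+1}(x,z)=Q_m\bigl(x,\,c_mW_m(\tau_m(x),z)\bigr).$$
If $f(q_m(x))=u$, then $\tau_m(x)=ue_m^{-1}$ and so $q_{m+1}(x)=Q_m(x,1)$. By (\ref{invariant}) we conclude that
\begin{equation}\label{twice}
f(q_m(x))\text{ and }f(q_{m+1}(x))\text{ are never both equal to }u.
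\end{equation}
Since $Q_{m+1}(x,1)=q_m(x)$, this gives (\ref{invariant}) for $m+1$.

Say that $v\in K$ is \textbf{settled} at stage $m$ if $f(q_m(v))=e_m$. In that case $\tau_m(v)=1$, and hence $Q_n(v,z)=q_m(v)$ for all $n>m$ and all $z$. The rule for $e_m$ is as follows. Enumerate $K$, beginning with $g$. At stage $m$, let $v$ be the first element which was not settled at an earlier stage. If $f(q_m(v))\neq u$, put $e_m=f(q_m(v))$. Otherwise, or if there is no such $v$, put $e_m=f(b)$. By (\ref{twice}), $v$ is settled at stage $m$ or at stage $m+1$. So every element is settled at some stage.

Define $F(v)=q_m(v)$, where $m$ is the first stage at which $v$ is settled. Then $f(F(v))=e_m\neq u$. The element $g$ is settled at stage $0$, so $F(g)=a$. Also $Q_0(1,z)=b$ for all $z$, so $F(1)=b$. Finally consider the triangular system
$$y=Q_0(x,z_0),\qquad z_m=c_mW_m(\tau_m(x),z_{m+1})\quad(m\in\omega),$$
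in which $z_m$ is an $r_m$-tuple of variables. In any solution $y=Q_n(x,z_n)$ for every $n$, and hence $y=F(x)$. Thus $F$ is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chief}]
Let $u_0,u_1,\ldots$ list the elements of $K$. We first show that some definable $f:K\rightarrow K$ takes exactly two values on $M$. Suppose not, and let $f_0$ be the identity map. If $f_n$ is definable and nonconstant on $M$, then it takes at least three values there. So we can choose $a,b\in M$ such that $f_n(a)$, $f_n(b)$ and $u_n$ are distinct. Let $F_n$ be given by Lemma \ref{avoid} for $f_n$ and $u_n$. Then $f_{n+1}=f_n\circ F_n$ is nonconstant on $M$ and omits the value $u_n$. No element of $K$ is a value of every $F_0\circ\cdots\circ F_n$, which contradicts Lemma \ref{thread}.

For $O\subseteq K$ and $h\in M$, let $\chi_{O,h}$ be the function equal to $h$ on $O$ and to $1$ elsewhere. Call $O$ \textbf{decidable} if $\chi_{O,h}$ is definable for every $h\in M$. By the last claim of Lemma \ref{switch}, $O$ is decidable whenever some definable function has one constant value on $O$ and a different constant value off $O$. So the decidable sets are closed under complements. They are closed under intersections, as one sees from $[\chi_{O,h},\chi_{O',h'}]$ with $[h,h']\neq1$. They also separate points, as one sees by composing $f$ with the $M$-valued polynomials of Lemma \ref{switch}. Hence any two disjoint finite sets are separated by a decidable set.

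Suppose that $M$ is infinite, and let $\Phi\subseteq K$ be finite. Choose $h\in M-\Phi^{-1}\Phi$, and a decidable set $O$ which contains $\Phi$ and is disjoint from $\Phi h^{-1}$. The definable function $x\mapsto x\chi_{O,h}(x)$ is at most two-to-one and takes no value in $\Phi$. We can therefore recursively choose finite-to-one definable functions $G_n$ such that $G_n$ takes no value in the finite set $(G_0\circ\cdots\circ G_{n-1})^{-1}(u_n)$. This again contradicts Lemma \ref{thread}. So $M$ is finite, and the first assertion is proved.

For the second assertion, suppose that $K$ is an infinite finitely generated polynomially complete group. After passing to a quotient we may assume that every nontrivial normal subgroup has finite index. Suppose that the intersection of these subgroups is nontrivial. It is then an infinite finitely generated minimal normal subgroup. It cannot be abelian, since its squares would form a smaller nontrivial normal subgroup, and it cannot be nonabelian by the first assertion. So $K$ is residually finite, and it embeds densely in its uncountable profinite completion $\hat K$.

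We use the following theorem of Nikolov and Segal \cite{NS1}. In a finitely generated profinite group, the subgroup generated by the $q$-th powers is open, and each of its elements is a product of a bounded number of $q$-th powers.

Let $P$ be a polynomial in $r$ variables with constants in $K$ such that $P(\hat K^r)$ is uncountable, and let $u\in K$. The group $\hat K$ has only countably many open normal subgroups. So for one of them, say $U$, uncountably many values of $P$ lie outside $uU$. Let $q$ be the index of $U$, and let $U'\leq U$ be the subgroup generated by the $q$-th powers of $\hat K$. Then $\hat K^r$ is a finite union of cosets $c(U')^r$ with $c\in K^r$, and on each of them $P$ is constant modulo $U$. On one such coset $P$ takes uncountably many values, none of which is $u$. By the quoted theorem, this coset is the image of some $\hat K^s$ under a polynomial map $P'$ with constants in $K$. Thus $P\circ P'$ has uncountable image on $\hat K^s$ and omits $u$.

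Start from the identity map and omit the elements of $K$ one after another. The resulting sequence of polynomial maps contradicts polynomial completeness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotients}]
Let $\phi$ map $\mathcal{G}$ onto a countable group $G$, and let $K$ be its eventual image. Then $K$ is the intersection of the images of all identity neighborhoods, so it is normal in $G$. If $G$ is infinite and simple, then $K\neq G$ by Lemma \ref{eventual} and Theorem \ref{chief}. So $K$ is trivial and the kernel is open. If the kernel is dense, then $K=G$, and (2) follows from the same two results.
\end{proof}

Similarly, if $\phi:\HEG\rightarrow G$ is onto and kills every $a_n$, then $\phi(\HEG^N)=G$ for all $N$. So every such group $G$ which is finitely generated, or countable and simple, is finite.

\end{section}

\begin{section}{The Remaining Case}

The results above leave the following question open.

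\begin{question*}
Is every countable torsion-free group which does not contain $\Q$ n-slender?
\end{question*}

By Theorem \ref{char} the question is purely algebraic. A negative answer is equivalent to the existence of a nontrivial countable torsion-free polynomially complete group $K$ which does not contain $\Q$. Such a group would have all of the following properties.
\begin{enumerate}
\item It is not finitely generated, and each of its chief factors is abelian or finite (Theorem \ref{chief}).
\item Some abelian subgroup of $K$ maps onto $\Q$ (Theorem \ref{main}).
\item It has a nontrivial abelian normal subgroup or it contains $\bigoplus_{\omega}\Z$ (Proposition \ref{semiprime}).
\end{enumerate}
The two alternatives in (3) mark the limits of our proof. In Proposition \ref{abeliannormal} we need $A$ to have finite rank and $B/\langle a\rangle$ to differ from $\Q$. In Proposition \ref{semiprime} we need the absence of $\bigoplus_{\omega}\Z$, both to find $N$ and to stop the descent in Lemma \ref{good}.

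\end{section}

\begin{section}{A Family of Examples}

We finish with examples which have neither well-behaved roots nor proper nontrivial quotients. Call an element \textbf{divisible} if it has an $n$-th root for every $n\geq1$. The first n-slender group with a nontrivial divisible element appears in \cite{C3}.

\begin{theorem}
Every group $G$ satisfying the hypotheses of Theorem \ref{main} embeds in a two-generator simple group which is n-slender and cm-slender and has a nontrivial divisible element.
\end{theorem}

\begin{proof}
We may assume that $G$ is nontrivial. Let
$$E=\langle t_1,t_2,\ldots\mid t_n^n=t_1\text{ for all }n\geq2\rangle.$$
This is an amalgam of infinite cyclic groups over the central subgroup $\langle t_1\rangle$, so it is torsion-free, and $t_1$ is a nontrivial divisible element. The quotient $E/\langle t_1\rangle$ is a free product of finite cyclic groups, and so its abelian subgroups are cyclic. Hence the abelian subgroups of $E$ are finitely generated.

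By Obraztsov's embedding theorem \cite[Theorem 35.1]{O}, any two nontrivial countable groups without involutions embed in a two-generator simple group in which every nontrivial proper subgroup is infinite cyclic or is conjugate into one of the two given groups. Apply this to $G$ and $E$, and call the resulting group $S$. Since $S$ is not abelian, all its abelian subgroups are proper. So $S$ is torsion-free and none of its abelian subgroups maps onto $\Q$. Theorem \ref{main} now applies.
\end{proof}

A limiting sequence pair in the sense of \cite{CC} provides sets $F_n$ covering the group, and integers $k_n$, such that no nontrivial element has its $k_n$-th power in $F_n$. A nontrivial divisible element makes this impossible, and so by \cite[Theorem B]{CC} it also rules out the length functions of \cite{C1}. Such an element dies in every quotient of finite exponent, so \cite{CCK} does not apply to these groups either.

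\end{section}

\end{document}
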